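\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NF}{\mathrm{NF}}
\newcommand{\iNF}{\mathrm{iNF}}
\newcommand{\IPC}{\mathrm{IPC}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Frege}{\mathbb{F}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\ap}{\mathrel{\#}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\Fa}{\mathsf{F}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title[Cut elimination for New Foundations]{Cut elimination and the existence property \\ for New Foundations}
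\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove cut elimination for Quine's New Foundations, formulated as a
sequent calculus with set abstracts and a rule of extensionality. We also
prove that intuitionistic New Foundations has the disjunction, existence
and numerical existence properties, and that its propositional admissible
rules are those of intuitionistic logic. Both proofs prescribe a quotient
of the power set of the universe and then rebuild the universe from its
fibres, inside an $\omega$-model of New Foundations.
\end{abstract}

\maketitle

\section*{Introduction}

Quine's New Foundations, $\NF$, is the one-sorted set theory whose axioms
are extensionality and the comprehension axioms of simple type theory with
the types erased~\cite{Quine}. The proof theory of the typed system is well
understood. Cut elimination holds, with or without
extensionality~\cite{Prawitz,Takahashi67,Takahashi68}, and the
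intuitionistic version has the disjunction and existence
properties~\cite{Friedman,LambekScott}. Crabb\'e showed that cut elimination
survives the erasure of types when extensionality is
omitted~\cite{Crabbe91,Crabbe94}. With extensionality it implies the
consistency of $\NF$, which was established only recently, by Holmes and
Wilshaw~\cite{HW}.

The purpose of this paper is to prove cut elimination for the whole of
$\NF$, and the existence property for its intuitionistic version $\iNF$.
In each case one has to build a model around given syntactic data: a failed
search for a proof in the first, and the provable facts about closed terms
in the second. In type theory this is done one type at a time. For $\NF$
there is no such induction, since the domain of the model has to be its own
power set.

Our approach has a parallel in the treatment of sheaves by Awodey, Gambino,
Lumsdaine and Warren~\cite{AGLW}. They obtain the power object $\pow_J(X)$
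for a Lawvere-Tierney coverage $J$ as the quotient of $\pow(X)$ that
identifies subobjects with the same closure. This description does not
involve exponentials, which the category of sets of $\NF$
lacks~\cite{McLarty}. We work in the opposite direction. The syntactic
data determine what should happen in the quotient, and we lift this to a
bijection between a set and its power set, fibre by fibre. A fibre as large
as the universe $V$ is dealt with by the equation $\pow(V)=V$. The other
fibres, when there are any, form a well-founded hierarchy and can be
constructed by recursion.

We work in ordinary set theory, and use the results of~\cite{HW} only
through the existence of an $\omega$-model of $\NF$. The
two cases of the quotient that we need are given explicitly.

\section{New Foundations and its $\omega$-models}
\label{sec:nf}

A formula in the language with $\in$ and $=$ is \emph{stratified} if
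integers, called types, can be assigned to its variables so that $x$ and
$y$ have the same type when $x=y$ occurs, and the type of $y$ is one more
than that of $x$ when $x\in y$ occurs. The axioms of $\NF$ are
extensionality and the universal closures of
\[
\exists z\,\forall x\,(x\in z\leftrightarrow\varphi)\,,
\]
where $\varphi$ is stratified and $z$ is not free in $\varphi$. The theory
$\iNF$ has the same axioms and intuitionistic logic.

We recall some standard facts about $\NF$, for which see~\cite{Forster}.
Different occurrences of a parameter in a comprehension axiom may be given
different types. The theory proves the Axiom of Infinity~\cite{Specker}, so
that the set $\Nat$ of finite cardinals, with its subsets, satisfies
second-order arithmetic. It also has Quine's ordered pair $\pair{x,y}$,
which has the same type as $x$ and $y$. A \emph{function} is always a set
of such pairs, so $f(x)$ has the same type as $x$. We write
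$\iota A=\{\{x\} : x\in A\}$. In general, $x\mapsto\{x\}$ is not a function.

A model of $\NF$ is an \emph{$\omega$-model} if all its natural numbers are
standard. The next result is the main theorem of~\cite{HW} combined with
the section of that paper on $\alpha$-models, which adapts an argument of
Jensen~\cite{Jensen}.

\begin{theorem}[Holmes and Wilshaw] \label{thm:hw}
The theory $\NF$ has an $\omega$-model.
\end{theorem}

We fix such a model $M$. Every arithmetical relation on the natural numbers
is a set of $M$. The following familiar fact will be used without further
mention.

\begin{lemma} \label{lem:count}
Comprehension holds in $M$ for formulas that are stratified except for the
occurrences of parameters and of variables ranging over $\Nat$.
\end{lemma}

\begin{proof}
For $n\in\Nat$, let $Tn$ be the cardinal of $\iota A$, where $A\in n$. The
function $s=\{\pair{Tn,\{n\}} : n\in\Nat\}$ has a stratified definition.
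Since $Tn=n$ for standard $n$, we have $s(n)=\{n\}$ for all $n\in\Nat$.
Replacing an occurrence of $n$ by $\bigcup s(n)$ lowers its type by one,
and replacing it by $s^{-1}(\{n\})$ raises its type by one.
\end{proof}

We also need the Rieger-Bernays permutation method, which was applied to
$\NF$ by Scott~\cite{Scott}.

\begin{theorem}[Scott] \label{thm:perm}
Let $\pi$ be a function of $M$ that permutes $V$. Then $M$, with the
membership relation $x\in\pi(y)$, is a model of $\NF$.
\end{theorem}

\section{Proofs in New Foundations}
\label{sec:proofs}

For the sequent calculus we use a language with set abstracts. Terms are
variables and abstracts $\{x\mid\varphi\}$. Formulas are built from atomic
formulas $s\in t$ by $\neg$, $\land$ and $\forall$. Equality is defined as
having the same members. We identify expressions that differ only in the
names of bound variables.

An expression is \emph{weakly stratified} if types can be assigned to its
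binders and to its occurrences of terms in the following way. In $s\in t$,
the type of $t$ is one more than that of $s$. The type of an abstract is
one more than that of its binder. Each bound occurrence of a variable has
the type of its binder. There is no further condition on free variables.
We admit only weakly stratified abstracts. They are closed under
substitution, and each has a denotation in any model of $\NF$, given values
for its free variables. The formulas in a sequent need not be weakly
stratified.

\begin{definition} \label{def:calculus}
A \emph{sequent} $\Gamma\seq\Delta$ is a pair of finite sets of formulas.
The \emph{sequent calculus for $\NF$} has the initial sequents
$\Gamma,\varphi\seq\varphi,\Delta$, Gentzen's classical rules for $\neg$,
$\land$ and $\forall$, the cut rule, the abstraction rules
\[
\frac{\Gamma,\varphi[s/x]\seq\Delta}{\Gamma,s\in\{x\mid\varphi\}\seq\Delta}
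\qquad\qquad
\frac{\Gamma\seq\varphi[s/x],\Delta}{\Gamma\seq s\in\{x\mid\varphi\},\Delta}
\]
and the extensionality rule
\[
\frac{\Gamma,z\in s\seq z\in t,\Delta\qquad
      \Gamma,z\in t\seq z\in s,\Delta}
     {\Gamma,s\in u\seq t\in u,\Delta}
\]
in which the variable $z$ is not free in the conclusion.
\end{definition}

This calculus proves the axioms of $\NF$ and is sound for its models. Our
main result is the following.

\begin{theorem} \label{thm:cut}
Every sequent provable in the sequent calculus for $\NF$ is provable
without cut.
\end{theorem}

For the second result we return to the language of Section~\ref{sec:nf}.
As in~\cite{Beeson}, let $\Frege$ be the least set that contains
$\overline{0}=\{\emptyset\}$ and is closed under inhabited successors,
where the successor of $n$ is
$n^+=\{a\cup\{x\} : a\in n\land x\notin a\}$. The numerals are given by
$\overline{k+1}=\overline{k}^{\,+}$. We write $\IPC$ for intuitionistic
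propositional logic. An \emph{instance} of a propositional formula or rule
is obtained by substituting sentences for its atoms. A rule is
\emph{admissible} in $\iNF$ if every instance with provable premises has a
provable conclusion.

\begin{theorem} \label{thm:ep}
The following hold for arbitrary sentences, stratified or not.
\begin{enumerate}[(i)]
\item If $\iNF\vdash\varphi\lor\psi$, then $\iNF\vdash\varphi$ or
$\iNF\vdash\psi$.
\item If $\iNF\vdash\exists x\,\varphi(x)$, then there is a stratified
formula $\theta(z)$, with no other free variables, such that
$\iNF\vdash\varphi(\{z\mid\theta\})$.
\item If $\iNF\vdash(\exists x\in\Frege)\,\varphi(x)$, then
$\iNF\vdash\varphi(\overline{k})$ for some $k$.
\item A propositional formula has all its instances provable in $\iNF$ if
and only if it is provable in $\IPC$. A propositional rule is admissible in
$\iNF$ if and only if it is admissible in $\IPC$.
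\end{enumerate}
\end{theorem}

Let us indicate how these statements compare with earlier work. The closest
results to Theorem~\ref{thm:cut} that we know are those
of~\cite{Takahashi68}, which has extensionality but keeps the types,
and~\cite{Crabbe94}, which erases the types but omits extensionality. Like
them, we use the semi-valuations of Sch\"utte~\cite{Schutte}. The theory
$\iNF$ is studied in~\cite{Dzierzgowski,Beeson}, and to our knowledge no
part of Theorem~\ref{thm:ep} is in the literature. Its proof adds a root to
a Kripke model. This is the method of Smory\'nski~\cite{Smorynski}, and it
is closely related to the slash of Friedman and
Myhill~\cite{Friedman,Myhill} and to the Freyd cover~\cite{LambekScott}.
Iemhoff and Passmann~\cite{IP} use it to find the admissible rules of
well-founded set theories. What is new here is a construction of the root
that works in the presence of a universal set.

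\section{Fibres of a quotient of the power set}
\label{sec:fibres}

A truth value $p$ determines the open Lawvere-Tierney coverage, for which
$J(q)$ means $p\to q$. The closure of a subobject $S$ is then
$\{x : p\to S(x)\}$. As in~\cite[Section~3]{AGLW}, we identify
subobjects that have the same closure. We need two instances of the
resulting quotient map. Throughout this section we argue in $M$.

\begin{example} \label{exa:trace}
Let $C=\Nat\times\{0\}$. In the logic of $V$-indexed families the truth
values are the subsets of $V$, and we take $p=C$. The closure of $A$ is
$A\cup(V\setminus C)$. The quotient map is therefore
\[
\pow(V)\to\pow(C)\,,\qquad A\mapsto A\cap C\,.
\]
\end{example}

\begin{example} \label{exa:glue}
Let $\Lambda\subseteq\Nat$, and let $E$ be a binary relation on $\Lambda$.
For a function $\nu:X\to\Lambda$ and $n\in\Lambda$, put
\[
X|n=\{x\in X : \nu(x)\mathrel{E}n\}\,,\qquad
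F(X)=\{\pair{n,A} : n\in\Lambda\land A\subseteq X|n\}\,.
\]
Think of $\nu$ as the transition map out of the root of a Kripke model, and
of $E$ as membership above the root. Then $\pair{n,A}$ describes a
subobject that is $A$ at the root and $n$ above it. If $p$ holds exactly
above the root, the closure of $\pair{n,A}$ is $\pair{n,X|n}$. The quotient
map is therefore the projection $F(X)\to\Lambda$.
\end{example}

Given functions from $A$ and $B$ to a set $Q$, we say that a function
$A\to B$ is \emph{over $Q$} if it commutes with them.

\begin{lemma} \label{lem:cb}
If there are injections $f:A\to B$ and $g:B\to A$ over $Q$, then there is a
bijection $A\to B$ over $Q$.
\end{lemma}

\begin{proof}
The usual proof of the Cantor-Bernstein theorem is stratified. It gives a
bijection that agrees at each point with $f$ or with $g^{-1}$.
\end{proof}

In Example~\ref{exa:trace} all the fibres are large. This allows us to
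prescribe both the composite of a permutation with the quotient map and
countably many of its values.

\begin{proposition} \label{prop:trace}
Let $\tau:V\to\pow(C)$ be a function such that $\tau(y)=y\cap C$ for all
$y\notin C$.
\begin{enumerate}[(i)]
\item The fibre of $\tau$ over each subset of $C$ has at least two elements
outside $C$.
\item If $G:C\to V$ is an injection and $G(i)\cap C=\tau(i)$ for all
$i\in C$, then $G$ extends to a permutation $\pi$ of $V$ such that
$\pi(y)\cap C=\tau(y)$ for all $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a function $Z:\Nat\to V$, define $f_Z:V\to V$ by
\[
f_Z(y)=(y\cap C)\cup(y\times\{1\})\cup
\{\pair{n,2} : n\in\Nat\land\pair{n,2}\notin Z(n)\}\,.
\]
This function is injective, satisfies $f_Z(y)\cap C=y\cap C$, and takes
none of the values $Z(n)$. For (i), let $Z$ enumerate $C$. For
$A\subseteq C$, the required elements are $f_Z(A)$ and
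$f_Z(A\cup\{\pair{0,1}\})$.

For (ii), let $H$ be the range of $G$. Taking $Z$ to enumerate first $H$
and then $C$, we obtain injections $V\setminus C\to V\setminus H$ and
$V\setminus H\to V\setminus C$, both commuting with $y\mapsto y\cap C$. Let
$\pi$ be the union of $G$ and the bijection given by Lemma~\ref{lem:cb}.
\end{proof}

In Example~\ref{exa:glue} some fibres may be small. For instance, the fibre
over an element with no $E$-predecessors is a singleton. Let $W$ be the
well-founded part of $E$, that is, the least subset of $\Lambda$ that
contains $n$ whenever it contains all the predecessors of $n$. Then $W$ is
downward closed, $E$ is well-founded on $W$, and every
$n\in\Lambda\setminus W$ has a predecessor outside $W$. We treat the fibres
over $W$ using isomorphism types of well-founded structures, as in
Hinnion's interpretation of well-founded set theory in $\NF$
(see~\cite{Forster}).

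\begin{lemma} \label{lem:wf}
There are a function $\nu:Y\to W$ and a bijection over $W$ from $Y$ onto
$\{\pair{n,A}\in F(Y) : n\in W\}$.
\end{lemma}

\begin{proof}
For $n\in W$, let $\dn n$ be the least downward closed set containing $n$.
A \emph{system} on a downward closed set $D\subseteq W$ consists of a
function $\nu:Y\to D$ and a relation $R$ on $Y$ with two properties:
\begin{itemize}
\item $z\mathrel{R}y$ implies $\nu(z)\mathrel{E}\nu(y)$;
\item for every $n\in D$ and $A\subseteq Y|n$, there is exactly one $y$
with $\nu(y)=n$ whose set of $R$-predecessors is $A$.
\end{itemize}
This is a stratified condition. Systems restrict to smaller downward closed
sets. If $S$ is a system with carrier $Y$, then there is a system $\iota S$
on the same $D$ with carrier $\iota Y$, in which $\{y\}$ lies over $\nu(y)$
and $\{z\}$ precedes $\{y\}$ when $z\mathrel{R}y$. Here we use
Lemma~\ref{lem:count}.

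We first show that two systems on $D$ are related by a unique isomorphism
over $D$. It suffices to prove this for their restrictions to each $\dn n$,
which we do by $E$-induction. The isomorphisms over the sets $\dn m$, for
$m\mathrel{E}n$, agree on overlaps by uniqueness. Their union extends in
exactly one way to the fibres over $n$, since elements of these fibres
correspond to their sets of predecessors.

Next, let $D$ be the set of $n\in W$ for which there is a system on
$\dn n$. It is downward closed. Consider the pairs $\pair{S,\{y\}}$ in
which $S$ is a system on some $\dn n$ and $y$ lies over $n$. Let $Y^*$ be
the set of their isomorphism classes $[S,y]$, and put $\nu^*[S,y]=n$. Let
$[S',y']$ precede $[S,y]$ when $S'$ is isomorphic to a restriction of $S$
by a map taking $y'$ to a predecessor of $y$. For any system $S$ on
$\dn n$, the assignment
\[
\{\{y\}\}\mapsto[\,S\text{ restricted to }\dn\nu(y),\ y\,]
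\]
is a function, since both sides are two types above $y$. By uniqueness of
isomorphisms, it is an isomorphism from $\iota\iota S$ onto the part of
$Y^*$ over $\dn n$. Hence $Y^*$ is a system on $D$.

Suppose that $D\neq W$, and take an $E$-minimal $n\in W\setminus D$. Form
the disjoint union of $\iota Y^*$ and $\pow(Y^*|n)$. Place each
$A\subseteq Y^*|n$ over $n$, with predecessors $\{y\}$ for $y\in A$. The
result is a system on $D\cup\{n\}$, which contradicts $n\notin D$. So there
is a system $S=(Y,\nu,R)$ on $W$.

Finally, $\iota S$ is also a system on $W$, so there is a bijection
$h:Y\to\iota Y$ over $W$. Send $y$ to
$\pair{\nu(y),\{z : z\mathrel{R}y'\}}$, where $h(y)=\{y'\}$. Both $y$ and
its image are one type above $y'$, so this defines a function. It is the
required bijection.
\end{proof}

\begin{proposition} \label{prop:glue}
For all $\Lambda$ and $E$ as in Example~\ref{exa:glue}, there are a
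function $\nu:X\to\Lambda$ and a bijection $e:X\to F(X)$ over $\Lambda$.
\end{proposition}

\begin{proof}
Take $Y$ from Lemma~\ref{lem:wf}. Replacing each $y$ by $\pair{\nu(y),y}$,
we may assume that $Y\subseteq W\times V$ and that $\nu$ is the first
projection. Let
\[
X=Y\cup\big((\Lambda\setminus W)\times V\big)\,,
\]
again with the first projection. For $n\in W$ we have $X|n=Y|n$, so
Lemma~\ref{lem:wf} provides $e$ over $W$.

The part of $F(X)$ over $\Lambda\setminus W$ is included in
$(\Lambda\setminus W)\times V$. In the other direction there is the
injection
\[
\pair{n,A}\mapsto\pair{n,\{m(n)\}\times A}\,,
\]
where $m(n)$ is the least predecessor of $n$ outside $W$. Both injections
are over $\Lambda$, so Lemma~\ref{lem:cb} provides the rest of $e$.
\end{proof}

\section{The cut elimination theorem}
\label{sec:cut}

We fix a sequent $\Gamma_0\seq\Delta_0$ that has no cut-free proof, and
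show that it has no proof at all. The first step is the usual construction
of a semi-valuation.

\begin{lemma} \label{lem:semi}
There are disjoint arithmetical sets of formulas $\Tr\supseteq\Gamma_0$ and
$\Fa\supseteq\Delta_0$ with the following properties.
\begin{enumerate}[({V}1)]
\item If $\neg\varphi$ is in one of the two sets, then $\varphi$ is in the
other.
\item If $\varphi\land\psi$ is in $\Tr$, so are both conjuncts. If it is in
$\Fa$, so is one of them.
\item If $\forall x\,\varphi$ is in $\Tr$, so is $\varphi[t/x]$ for every
term $t$. If it is in $\Fa$, so is $\varphi[t/x]$ for some term $t$.
\item If $s\in\{x\mid\varphi\}$ is in one of the two sets, then
$\varphi[s/x]$ is in the same set.
\item If $s\in u$ is in $\Tr$ and $t\in u$ is in $\Fa$, then for some term
$z$ one of the formulas $z\in s$ and $z\in t$ is in $\Tr$ and the other is
in $\Fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
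We build an increasing sequence of sequents $\Gamma_n\seq\Delta_n$ without
cut-free proofs. List the individual requirements in (V1)--(V5) so that
each occurs infinitely often. If the hypothesis of the $n$th requirement
holds for $\Gamma_n$ and $\Delta_n$, then $\Gamma_n\seq\Delta_n$ is the
conclusion of the corresponding rule, with all its formulas retained in the
premises. Pass to the first premise that has no cut-free proof. Otherwise
leave the sequent unchanged. The sequence is recursive in the halting
problem, so $\Tr=\bigcup_n\Gamma_n$ and $\Fa=\bigcup_n\Delta_n$ are
arithmetical. They are disjoint because no $\Gamma_n\seq\Delta_n$ is
initial.
\end{proof}

Call a formula \emph{decided} if it is in $\Tr\cup\Fa$. We distinguish two
cases, according to whether all atomic formulas are decided. This
distinction is a semantic counterpart of the simulation of cuts by
impredicative hypotheses, studied in~\cite{BBK}.

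\begin{lemma} \label{lem:total}
If every atomic formula is decided, then $\Gamma_0\seq\Delta_0$ is not
provable.
\end{lemma}

\begin{proof}
Call an atomic formula true if it is in $\Tr$. Extend this classically to
all formulas, taking $\forall x\,\varphi$ to be true when every
$\varphi[t/x]$ is. This is a recursion on the number of logical symbols
outside abstracts. By (V1)--(V3), the members of $\Tr$ are true and those
of $\Fa$ are false. In particular, $\Gamma_0\seq\Delta_0$ is false.

Since $s\in\{x\mid\varphi\}$ is decided, (V4) shows that it has the same
truth value as $\varphi[s/x]$. If $s\in u$ is true and $t\in u$ is false,
then (V5) gives a term $z$ for which $z\in s$ and $z\in t$ have different
truth values. Hence every rule, including cut, preserves the property that
all substitution instances of a sequent are true. So every provable sequent
is true.
\end{proof}

From now on we assume that some atomic formula $\alpha$ is not decided. For
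each term $t$, let
\[
P_t=\{s : (s\in t)\text{ is in }\Tr\}\,,\qquad
N_t=\{s : (s\in t)\text{ is in }\Fa\}\,.
\]
Every atomic formula is weakly stratified, since the types on its two sides
can be shifted independently. Thus $w=\{x\mid\alpha\}$, with $x$ not free
in $\alpha$, is a term. By (V4),
\begin{equation} \label{equ:w}
P_w=N_w=\emptyset\,.
\end{equation}
The term $w$ will serve as a name for an arbitrary element of our model.
Write $s\ap t$ if $P_s$ meets $N_t$ or $N_s$ meets $P_t$. This relation is
symmetric and irreflexive, and (V5) says that
\begin{equation} \label{equ:apart}
s\in P_u\text{ and }t\in N_u\quad\text{imply}\quad s\ap t\,.
\end{equation}

The next proposition provides a sequence of values for each term.
Membership in each value after the first is determined by tests on the
values of the preceding level. These sets resemble the Boffa atoms
$x=\{y : x\in y\}$ that occur in permutation models (see~\cite{Forster}).

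\begin{proposition} \label{prop:model}
There are a model $M'$ of $\NF$ and elements $d^k_t$ of $M'$, for all terms
$t$ and $k\in\Nat$, with the following properties. Let $O_k(u)$ be the
collection of elements of $M'$ that contain $d^k_s$ for every $s\in P_u$
and for no $s\in N_u$.
\begin{enumerate}[(i)]
\item If $u\in P_t$, every element of $O_k(u)$ is a member of $d^{k+1}_t$.
If $u\in N_t$, none is.
\item $d^k_t$ belongs to $O_j(t)$ for all $j$ and $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue in $M$, which contains $\Tr$ and $\Fa$. Identify the set $C$ of
Example~\ref{exa:trace} with the set of pairs $(t,k)$ consisting of a term
and a natural number. Call $k$ the \emph{level} of $(t,k)$. Order $C$ by
level, and within a level by the code of the term.

By recursion on levels, we define $c(i)\in C$ for all $i\in C$, and
$K(i)\subseteq\pow(C)$ for all $i$ of positive level. Put $c(t,0)=(t,0)$.
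Given $c$ on level $k$, put
\begin{align*}
[u]_k&=\{Z\subseteq C : c(s,k)\in Z\text{ for all }s\in P_u
\text{ and for no }s\in N_u\}\,,\\
K(t,k+1)&=\bigcup\{[u]_k : u\in P_t\}\,.
\end{align*}
Let $c(t,k+1)$ be the first $i$ of positive level with $K(i)=K(t,k+1)$.
This recursion can be carried out in second-order arithmetic. The function
$c$ does not raise levels, so whether $Z\in K(i)$ depends only on the
elements of $Z$ of level lower than that of $i$. Note also that $[u]_k$ and
$[u']_k$ are disjoint when $u\ap u'$.

We claim that
\begin{equation} \label{equ:distinct}
s\ap s'\quad\text{implies}\quad c(s,j)\neq c(s',k)\,.
\end{equation}
We use induction on $\max(j,k)$. If $j$ or $k$ is zero, the claim follows
from $s\neq s'$ and the definition of $c$. Otherwise, we may assume by
symmetry that there is $z\in P_s\cap N_{s'}$. Let
\[
Z=\{c(r,l) : r\in P_z\land l<\max(j,k)\}\,.
\]
By~\eqref{equ:apart} and the induction hypothesis, $Z$ belongs to both
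$[z]_{j-1}$ and $[z]_{k-1}$. The former gives $Z\in K(s,j)$. Since
$u\ap z$ for every $u\in P_{s'}$, the latter gives $Z\notin K(s',k)$. This
proves~\eqref{equ:distinct}.

Call $i\in C$ \emph{proper} if it has positive level and $c(i)=i$. We
define $\tau:V\to\pow(C)$ as follows. For $y\notin C$, let
$\tau(y)=y\cap C$. On level zero, let
\[
\tau(t,0)=\{c(s,k) : s\in P_t\land k\in\Nat\}\,.
\]
For $i$ of positive level and not proper, let $\tau(i)=\emptyset$. For
proper $i$, and $h\in C$, let
\begin{equation} \label{equ:tau}
h\in\tau(i)\quad\text{if and only if}\quad\tau(h)\in K(i)\,.
\end{equation}
The right-hand side depends only on the statements $h'\in\tau(h)$ with $h'$
of lower level than $i$. Thus~\eqref{equ:tau} is a definition by recursion
on the sum of the levels of $h$ and $i$.

Now define $G:C\to V$ by
\[
G(i)=\begin{cases}
\{y : \tau(y)\in K(i)\} & \text{if $i$ is proper,}\\
\tau(i)\cup\{\pair{i,1}\} & \text{otherwise.}
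\end{cases}
\]
Then $G(i)\cap C=\tau(i)$. To see that $G$ is injective, we use
Proposition~\ref{prop:trace}(i). Distinct proper indices have distinct sets
$K(i)$, and hence distinct images, since $\tau$ is surjective. The image of
a proper index is empty or has at least two elements outside $C$. The image
of any other index $i$ has exactly one element outside $C$, which
determines $i$.

Let $\pi$ be the permutation given by Proposition~\ref{prop:trace}(ii), and
let $M'$ be the model given by Theorem~\ref{thm:perm}. Put
$d^k_t=c(t,k)$. An element $i\in C$ is a member of $y$ in $M'$ if and only
if $i\in\tau(y)$. Therefore $O_k(u)=\{y : \tau(y)\in[u]_k\}$. It follows
that the members of $d^{k+1}_t$ in $M'$ are exactly the elements of the
sets $O_k(u)$ with $u\in P_t$. Together with~\eqref{equ:apart}, this
gives~(i).

We prove (ii) by induction on $j+k$. For $k=0$ it follows from the
definition of $\tau(t,0)$, using~\eqref{equ:apart}
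and~\eqref{equ:distinct}. For $k>0$, the induction hypothesis gives
$d^j_s\in O_{k-1}(s)$ for every term $s$. By~(i), $d^j_s$ is a member of
$d^k_t$ when $s\in P_t$, and is not when $s\in N_t$.
\end{proof}

An abstract need not denote any of the elements $d^k_t$. To show that its
denotation still passes the right tests, we need an induction that goes
through the abstraction rules. The \emph{reducts} of an expression are its
immediate subexpressions and, if it has the form $s\in\{x\mid\varphi\}$,
the formula $\varphi[s/x]$. The following is a known normalisation
argument; compare~\cite{Crabbe91,Gabbay}.

\begin{lemma} \label{lem:sn}
There is no infinite sequence of expressions in which each is a reduct of
the one before.
\end{lemma}

\begin{proof}
Such a sequence would reach an atomic formula. Choose a weak stratification
of it by non-negative integers. Read type $0$ as a base type and type $n+1$
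as the type of functions from type $n$ to truth values. Read membership as
application, abstracts as $\lambda$-abstractions, and logical symbols as
constants. Treat occurrences of a free variable with different types as
different variables. The formula becomes a simply typed $\lambda$-term.
Each later step in the sequence is a $\beta$-reduction or a passage to a
proper subterm. Infinitely many steps must be $\beta$-reductions, and this
contradicts strong normalisation of the simply typed
$\lambda$-calculus~\cite{GLT}.
\end{proof}

A \emph{$k$-assignment} gives each variable $x$ a term $\sigma(x)$ and an
element $v(x)$ of $M'$, in such a way that either $\sigma(x)=w$, or
$v(x)=d^j_{\sigma(x)}$ for some $j\geq k$. We write $\varphi\sigma$ and
$r\sigma$ for the results of substitution, and $r[v]$ for the denotation of
a term $r$ in $M'$.

\begin{lemma} \label{lem:truth} \hfill
\begin{enumerate}[(i)]
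\item For every term $r$ there is $k$ such that $r[v]\in O_j(r\sigma)$ for
all $k$-assignments $(\sigma,v)$ and all $j\geq k$.
\item For every formula $\varphi$ there is $k$ such that, for all
$k$-assignments $(\sigma,v)$, we have $M'\models\varphi[v]$ if
$\varphi\sigma$ is in $\Tr$, and $M'\not\mod\varphi[v]$ if
$\varphi\sigma$ is in $\Fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts by induction on reducts, using Lemma~\ref{lem:sn}. If
$k$ has the stated property, so does any larger number.

If $r$ is a variable, take $k=0$. The claim follows from
Proposition~\ref{prop:model}(ii), and from the fact that $O_j(w)$ is the
whole of $M'$ by~\eqref{equ:w}.

If $r$ is $\{y\mid\psi\}$, take the number $k$ for $\psi$. Let $j\geq k$
and $s\in P_{r\sigma}\cup N_{r\sigma}$. Assign the term $s$ and the element
$d^j_s$ to $y$. By (V4) and the induction hypothesis, $d^j_s$ is a member
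of $r[v]$ if $s\in P_{r\sigma}$, and is not if $s\in N_{r\sigma}$.

If $\varphi$ is $s\in x$ with $x$ a variable, let $k$ be the number for
$s$, and consider a $(k+1)$-assignment for which $\varphi\sigma$ is
decided. By~\eqref{equ:w}, $\sigma(x)\neq w$. Hence
$v(x)=d^{j+1}_{\sigma(x)}$ for some $j\geq k$. Since
$s[v]\in O_j(s\sigma)$, Proposition~\ref{prop:model}(i) gives the claim.

If $\varphi$ is $s\in\{y\mid\psi\}$, apply (V4) and the induction
hypothesis for $\psi[s/y]$. Negation and conjunction follow from (V1) and
(V2).

Finally, let $\varphi$ be $\forall y\,\psi$, and take the number $k$ for
$\psi$. Suppose that $\varphi\sigma$ is in $\Tr$. For any element $b$ of
$M'$, assign the term $w$ and the element $b$ to $y$. By (V3) and the
induction hypothesis, $b$ satisfies $\psi$. Suppose instead that
$\varphi\sigma$ is in $\Fa$. Assign to $y$ the term $t$ given by (V3) and
the element $d^k_t$. Then $d^k_t$ does not satisfy $\psi$.
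\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
By Lemma~\ref{lem:total}, we may assume that some atomic formula is not
decided. Choose $k$ so large that Lemma~\ref{lem:truth} applies to all the
formulas in $\Gamma_0\cup\Delta_0$. Put $\sigma(x)=x$ and $v(x)=d^k_x$.
Under $v$, all of $\Gamma_0$ is true in $M'$ and all of $\Delta_0$ is
false. Since $M'$ is a model of $\NF$, the sequent $\Gamma_0\seq\Delta_0$
is not provable.
\end{proof}

\begin{remark}
The empty sequent is neither initial nor the conclusion of any rule other
than cut. Hence Theorem~\ref{thm:cut} implies the consistency of $\NF$ by a
finitary argument, and any proof of it must contain or invoke a consistency
proof. Ours does not supply a local procedure for reducing cuts.
\end{remark}

\section{The existence property}
\label{sec:ep}

We extend $\iNF$ conservatively by a constant for $\{z\mid\theta\}$,
whenever $\theta$ is stratified and has no free variable other than $z$. We
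call these constants \emph{names}. If $\varphi(x,\vec y)$ is stratified and
$c_i$ is the name of $\{z\mid\theta_i\}$, then $\{x\mid\varphi(x,\vec c)\}$
also has a name. Indeed, after renaming bound variables, it is defined by
the stratified formula
\[
\exists\vec y\,\Big(\bigwedge_i\forall z\,
(z\in y_i\leftrightarrow\theta_i(z))\land\varphi(x,\vec y)\Big)\,.
\]

Let $S$ be an arithmetically definable theory extending $\iNF$. Let
$\Lambda\subseteq\Nat$ consist of the least code in each class of names
under $S$-provable equality. Let $m\mathrel{E}n$ mean $S\vdash m\in n$.
Both $\Lambda$ and $E$ are sets of $M$, so Proposition~\ref{prop:glue}
gives $X$, $\nu$ and $e$. Write $e(a)=\pair{\nu(a),\ext(a)}$.

Take a Kripke model in which the sentences forced at all nodes are exactly
the theorems of $S$. Equality is interpreted by identity at each node, and
transition maps need not be injective. Add a new root whose domain consists
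of the members of $X$ in $M$. The transition maps send $a$ to the value of
the name $\nu(a)$. At the root, $a\in b$ means $M\models a\in\ext(b)$. This
relation is preserved by the transition maps, because
$\ext(b)\subseteq X|\nu(b)$.

We write $\Vdash_S$ for forcing at the root. For a formula $\varphi$ with
parameters in $X$, let $\varphi^\nu$ be obtained by replacing each
parameter $a$ by the name $\nu(a)$. Then $\Vdash_S\varphi$ implies
$S\vdash\varphi^\nu$, and
\begin{align*}
\Vdash_S\varphi\to\psi\quad&\text{iff}\quad
S\vdash(\varphi\to\psi)^\nu\text{, and }\Vdash_S\varphi
\text{ implies }\Vdash_S\psi\,,\\
\Vdash_S\forall x\,\varphi(x)\quad&\text{iff}\quad
S\vdash(\forall x\,\varphi)^\nu\text{, and }\Vdash_S\varphi(a)
\text{ for all }a\in X\,.
\end{align*}

\begin{proposition} \label{prop:root}
The root forces all the axioms of $\iNF$.
\end{proposition}

\begin{proof}
The conditions on provability in $S$ that arise below hold because $S$
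extends $\iNF$.

For extensionality, suppose that
$\Vdash_S\forall x\,(x\in a\leftrightarrow x\in b)$. Then
$\ext(a)=\ext(b)$. Moreover $S\vdash\nu(a)=\nu(b)$, so $\nu(a)$ and
$\nu(b)$ are the same element of $\Lambda$. Since $e$ is injective, $a=b$.

For comprehension, let $\varphi(x,\vec y)$ be stratified. Unwinding the
forcing clauses gives a formula that defines $\Vdash_S\varphi(a,\vec b)$ in
$M$. In this formula, $x\in y$ has become $x\in\ext(y)$, which imposes the
same condition on types. Each provability condition says that a tuple of
numbers $\nu(x_1),\dots,\nu(x_k)$ belongs to a fixed arithmetical set.
Hence Lemma~\ref{lem:count} shows that
\[
A=\{a\in X : {}\Vdash_S\varphi(a,\vec b)\}
\]
is a set of $M$. Let $n\in\Lambda$ represent the name of
$\{x\mid\varphi(x,\nu(\vec b))\}$. For $a\in A$ we have
$S\vdash\nu(a)\in n$, so $A\subseteq X|n$. Since $e$ is surjective, there
is $c$ with $e(c)=\pair{n,A}$. Then
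$\Vdash_S\forall x\,(x\in c\leftrightarrow\varphi(x,\vec b))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ep}, parts (i)--(iii)]
Take $S=\iNF$. By Proposition~\ref{prop:root}, the root forces every
theorem of $\iNF$. If it forces $\varphi\lor\psi$, then it forces one of
the disjuncts, which is therefore provable. If it forces
$\exists x\,\varphi(x)$, then it forces some $\varphi(a)$, and so
$\iNF\vdash\varphi(\nu(a))$. This gives (i) and (ii).

For (iii), let $c\in X$ be such that $\nu(c)$ names $V$ and
\[
\ext(c)=\{a\in X : \iNF\vdash\nu(a)=\overline{k}\text{ for some }k\}\,.
\]
If the root forces $a=\overline{0}$, then $a\in\ext(c)$. If $a\in\ext(c)$
and the root forces $b=a^+$, then $b\in\ext(c)$. Above the root, $c$ is the
universe. Thus the root forces that $c$ contains $\overline{0}$ and is
closed under successors, and hence that $\Frege\subseteq c$. Now if the
root forces $a\in\Frege\land\varphi(a)$, then $\iNF$ proves both
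$\varphi(\nu(a))$ and $\nu(a)=\overline{k}$ for some $k$.
\end{proof}

The last part follows by varying $S$, along the lines
of~\cite{Smorynski,IP}.

\begin{proof}[Proof of Theorem~\ref{thm:ep}, part (iv)]
Suppose that $\IPC\nvdash A$. Then $A$ fails in a Kripke model on a finite
tree. By duplicating subtrees, we may assume that every node other than a
leaf has at least two immediate successors. Introduce an atom $q_\ell$ for
each leaf $\ell$, forced only at $\ell$. The cone above a node $t$ is
defined by the conjunction of the $\neg q_\ell$ with $\ell$ outside that
cone. So every upward closed set is definable, and some substitution
instance $A'$ of $A$ in the atoms $q_\ell$ fails at the root of the tree.

The theory $\NF$ is consistent and interprets arithmetic. By the
G\"odel-Rosser theorem there are sentences $\lambda_\ell$, each consistent
with $\NF$ and pairwise incompatible over it. Write $B^*$ for the result of
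substituting $\lambda_\ell$ for $q_\ell$ in $B$. We construct, for each
node $t$, an arithmetical theory $S_t\supseteq\iNF$ such that
\begin{equation} \label{equ:tree}
S_t\vdash B^*\quad\text{if and only if}\quad t\Vdash B\,.
\end{equation}
For a leaf, take $S_\ell=\NF+\lambda_\ell$. For any other node $t$, let $S$
consist of the common theorems of the theories at its immediate successors.
No $\lambda_\ell$ is provable in $S$, since there are at least two
successors. An induction on $B$ then shows that $\Vdash_S B^*$ if and only
if $t\Vdash B$. By Proposition~\ref{prop:root}, the theory
$S_t=\iNF+\{B^* : t\Vdash B\}$ satisfies~\eqref{equ:tree}. At the root of
the tree we obtain $\iNF\nvdash(A')^*$, which proves the first assertion.
It follows, by composing substitutions, that a rule admissible in $\iNF$ is
admissible in $\IPC$.

For the converse we use a theorem of Iemhoff~\cite{Iemhoff}: every
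admissible rule of $\IPC$ is derivable in $\IPC$ from Visser's rules
\[
\frac{(\gamma\to A_{n+1}\lor A_{n+2})\lor D}
     {\bigvee_{j=1}^{n+2}(\gamma\to A_j)\lor D}\,,
\qquad\text{where }\gamma=\bigwedge_{i=1}^n(A_i\to B_i)\,.
\]
It therefore suffices to show that these rules are admissible in $\iNF$.
Consider an instance with a provable premise. By part~(i), we may assume
that $S=\iNF+\gamma$ proves $A_{n+1}\lor A_{n+2}$. If $S\vdash A_i$ for
some $i\leq n$, we are done. Otherwise the root constructed from $S$ forces
none of $A_1,\dots,A_n$, and so it forces $\gamma$. By
Proposition~\ref{prop:root}, it then forces $A_{n+1}$ or $A_{n+2}$, and $S$
proves the one that it forces.
\end{proof}

\begin{remark}
Part~(iii) gives an external form of Church's rule. If $\iNF$ proves
$(\forall x\in\Frege)(\exists y\in\Frege)\,\varphi(x,y)$, then searching
through proofs yields a recursive function $f$ such that
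$\iNF\vdash\varphi(\overline{k},\overline{f(k)})$ for every $k$. We do not
obtain the internal form of the rule, which is among the questions
in~\cite{Beeson}. Nor do we claim cut elimination for $\iNF$, since the
argument of Section~\ref{sec:cut} applies only to the classical calculus.
\end{remark}

\end{document}
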